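\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Fourier coefficients, the minimal orbit, and theta functions on Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which simply laced Kac--Moody groups carry a minimal automorphic function: a function on $G(\Z)\backslash G(\R)/K$, defined over the Tits cone, whose Fourier coefficients, abelian or not, vanish outside the closure of the minimal coadjoint orbit. Leaving aside types $A_n$ and $A_n^{(1)}$, a nontrivial one exists exactly when the Dynkin diagram is a star or a complete graph with legs. It is then unique up to normalization and a trivial summand, with no growth condition or differential equation assumed. We give its complete Fourier expansion, which has one term for each positive real root. For spherical functions of level one this settles the existence problem for minimal automorphic forms raised by Fleig, Kleinschmidt, and Persson. The answer is positive for $E_9$, $E_{10}$, and $E_{11}$, and negative for most diagrams, including $D_n^{(1)}$ for $n\ge5$.
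\end{abstract}

\section{Introduction}

The real analytic Eisenstein series for $SL(2,\Z)$ can be written down through its Fourier expansion. Put $z=x+\mathrm{i}y$, $e(x)=e^{2\pi \mathrm{i}x}$, and $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The series is
\begin{equation}\label{eis}
\xi(1+2\nu)\,y^{1/2+\nu}+\xi(2\nu)\,y^{1/2-\nu}+W_\nu(z),
\end{equation}
where
\begin{equation}\label{Wnu}
W_\nu(z)=W_{-\nu}(z)=2\sqrt y\,\sum_{a\ge1}\sum_{b\ne0}(|b|/a)^{\nu}K_\nu(2\pi a|b|y)\,e(abx).
\end{equation}
At $\nu=0$ and $\nu=\half$ one obtains instead the invariant functions
\begin{equation}\label{eislog}
\sqrt y\,(\log y+C_0)+W_0(z)\qquad\text{and}\qquad \xi(2)\,y-\half\log y+W_{1/2}(z),
\end{equation}
where $C_0$ is Euler's constant minus $\log4\pi$.

In higher rank the variable $x$ is replaced by a nonabelian unipotent group $N$, whose characters see only part of an automorphic form. Piatetski-Shapiro \cite{PS} and Shalika \cite{Sh} showed how to recover the rest for cusp forms on $GL(n)$. Something similar is possible for the theta functions attached to minimal representations \cite{KS,GRS}, because their Fourier coefficients vanish outside the closure of the minimal orbit. Such a form is determined by its constant term and by the Whittaker coefficients attached to single simple roots. This was proved for $E_6$ and $E_7$ by Miller and Sahi \cite{MS}, and for all split simply laced reductive groups by Gourevitch, Gustafsson, Kleinschmidt, Persson, and Sahi \cite{GGKPS}; see also \cite{KP}.

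The theta functions on $E_6$, $E_7$, and $E_8$ occur in string theory as the coefficient of the $R^4$ interaction \cite{GMV}, and the series is expected to continue to the Kac--Moody groups $E_9$, $E_{10}$, and $E_{11}$. Fleig and Kleinschmidt \cite{FK}, and then Fleig, Kleinschmidt, and Persson \cite{FKP}, computed formally with the relevant Eisenstein series. They found that its constant term and abelian coefficients collapse to finite sums, and proposed that these groups have minimal automorphic representations. Conjecture~13.36 of \cite{FGKP} predicts, for Kac--Moody groups in general, a minimal unitary representation with an automorphic realization. The parameter in question lies outside the range of the convergence theorems of \cite{Ga,CGLLM}. Moreover the calculations of \cite{FKP} do not treat the nonabelian coefficients, whose vanishing is the main part of minimality.

In this paper we solve the automorphic problem for spherical functions of level one. Let $G$ be a split real Kac--Moody group whose Dynkin diagram is connected and simply laced. We consider $G(\Z)$-invariant functions over the Tits cone in $G/K$ whose Fourier coefficients are real analytic. We call such a function \emph{minimal} if, for every rational subgroup of finite codimension in $N$, its Fourier coefficients vanish at all characters which do not come from the closure of the minimal orbit. We call it \emph{trivial} if it is invariant under the derived group of $G$. When the Cartan matrix is invertible, trivial means constant. Precise definitions are in section~\ref{sec:setup}.

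A \emph{leg} is a path attached by an edge at one of its ends. A \emph{star} consists of one vertex with at least three legs attached. A \emph{sun} consists of a complete graph on at least three vertices, with at most one leg attached to each of them. The central vertex, respectively the complete graph, is the \emph{core}.

\begin{thm}\label{thm:class}
Suppose that the diagram has a vertex of degree at least three, that is, it is not of type $A_n$ or $A_n^{(1)}$. Then $G$ has a nontrivial minimal automorphic function if and only if the diagram is a star or a sun. In that case the minimal automorphic functions are exactly the functions $c_0+c_1\Theta$, where $c_0$ and $c_1$ are trivial and $\Theta$ is given by (\ref{theta}) below.
\end{thm}

The constant term of $\Theta$ is an explicit finite sum, which is not trivial. We therefore obtain:

\begin{cor}
For every $n\ge6$ the group $E_n$ has a nontrivial minimal automorphic function, unique up to a trivial factor and a trivial summand. The groups $D_n^{(1)}$ with $n\ge5$ have none. For the diagrams in theorem~\ref{thm:class}, a minimal automorphic function with vanishing constant term is zero.
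\end{cor}

We construct $\Theta$ directly from its Fourier expansion. To each simple root we attach a monomial times a function (\ref{Wnu}). To every other positive real root $\beta$ we attach an iterated $SL(2,\Z)$ Poincar\'e series $f_\beta$ of one of these.

\begin{thm}\label{thm:exist}
Let the diagram be a star or a sun, and define $f_0$ and $f_\beta$ by (\ref{fzero}) and (\ref{fbeta}). Then
\begin{equation}\label{theta}
\Theta=f_0+\sum_{\beta>0\ \mathrm{real}}f_\beta
\end{equation}
converges absolutely over the interior of the Tits cone and defines a nontrivial minimal automorphic function. Its constant term along the subgroup generated by the roots of height at least $h$ is $f_0+\sum_{\hgt\beta<h}f_\beta$.
\end{thm}

Invariance under $G(\Z)$ reduces to (\ref{eis}), (\ref{eislog}), and one identity on $SL(3)$. In this respect the proof resembles Kazhdan and Savin's construction of the local minimal representation by generators and relations \cite{KS}. That construction uses the highest root, which is not available here. The exclusion of type $A$ in theorem~\ref{thm:class} is familiar from Joseph's uniqueness theorem \cite{Jo}. Theta functions on loop groups of symplectic type were constructed from the Weil representation by Zhu \cite{Zhu}.

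Our results concern functions. We do not construct a unitary representation, so that part of \cite[Conjecture~13.36]{FGKP} is not addressed, and the nonexistence statement is only for spherical functions of level one. We also do not claim that $\Theta$ is a value of a meromorphically continued Eisenstein series.

Section~\ref{sec:setup} sets up the Fourier coefficients and proves the identity on $SL(3)$. Theorem~\ref{thm:exist} is proved in section~\ref{sec:construct} and theorem~\ref{thm:class} in section~\ref{sec:class}. Section~\ref{sec:examples} lists the data for the $E_n$ series and for the affine groups.

\section{Fourier expansions on Kac--Moody groups}\label{sec:setup}

Let $I$ be the vertex set of a finite connected graph with at least two vertices and no loops or multiple edges. Write $i\sim j$ for adjacency. The Cartan matrix has $a_{ii}=2$, $a_{ij}=-1$ if $i\sim j$, and $a_{ij}=0$ otherwise. Let $\fg$ be the real Kac--Moody algebra, with Cartan subalgebra $\fa$, simple roots $\alpha_i$, coroots $\alpha_i^\vee$, and simple reflections $s_i$. Let $\fa'$ be the span of the coroots, and write $\bar H$ for the image of $H\in\fa$ in $\fa/\fa'$.

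Normalize the invariant form by $(\alpha_i,\alpha_j)=a_{ij}$. Real roots have norm $2$ and imaginary roots have norm at most $0$ \cite[Chapter~5]{Kac}. Hence, for a real root $\beta$,
\begin{equation}\label{extremal}
\pm(\beta,\alpha_i)\ge0\quad\Longrightarrow\quad\beta\pm\alpha_i\ \text{is not a root}.
\end{equation}
Fix rational root vectors $E_\beta$ for the real roots, the $E_{\alpha_i}$ being the Chevalley generators. Let $E_\beta^*$ be the functional which is $1$ on $E_\beta$ and zero on the other weight spaces.

Let $\cC\subset\fa$ be the interior of the Tits cone. It is a convex cone, stable under the Weyl group, and at each of its points only finitely many positive roots are negative \cite[Proposition~3.12]{Kac}. If $\mathcal K\subset\cC$ is compact, there is a $c>0$ such that
\begin{equation}\label{tits}
\beta(H)\ge c\hgt\beta\qquad(H\in\mathcal K)
\end{equation}
for all but finitely many positive roots. To see this, choose $H_0$ with all $\alpha_i(H_0)=1$, and enclose $\mathcal K-cH_0$ in the convex hull of finitely many points of $\cC$.

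\subsection{The group}

Let $G$ be the simply connected real Kac--Moody group, completed in the positive direction, with Borel subgroup $B=TN$ and homomorphisms $\varphi_i:SL(2,\R)\to G$. Let $\G=G(\Z)$ be the stabilizer of the standard lattices in the integrable highest weight modules. We use the following standard facts; see \cite{Ku,Ma} and \cite[\S2]{CGLLM}.

\begin{enumerate}
\item We have $N=\exp\fn$ with $\fn=\prod_{\alpha>0}\fg_\alpha$. Let $N_h=\exp\fn_h$ correspond to the roots of height at least $h$. Then $N$ is the inverse limit of the unipotent groups $N/N_h$, which are defined over $\Q$, and $\G\cap N$ is the inverse limit of lattices in them. The Bruhat decomposition holds over $\R$ and over $\Q$. We write $P_i=B\cup Bs_iB$, and $U_i$ for its pro-unipotent radical.

\item The Iwasawa decomposition identifies $X=G/K$ with $N\times\fa$. For $p=n\exp(H)K$ put $H(p)=H$ and $y_i=e^{\alpha_i(H)}$, let $x_i$ be the coefficient of $E_{\alpha_i}$ in $\log n$, and put $z_i=x_i+\mathrm{i}y_i$. The element $\gamma=\varphi_i\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts on $z_i$ by a fractional linear transformation, and
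\begin{equation}\label{Haction}
H(\gamma p)=H(p)-\log|cz_i+d|\;\alpha_i^\vee.
\end{equation}

\item The group $\G$ is generated by $\G_B=\G\cap B$ and the groups $\G_i=\varphi_i(SL(2,\Z))$, and it meets every coset in $B(\Q)\backslash G(\Q)$. The group $\G_B$ is generated by $\G\cap N$, on which the $x_i$ are integral, and by the elements of order two in $T$.
\end{enumerate}

Let $R_i\subset\G_i$ contain one element for each coprime bottom row $(c,d)$ with $c>0$. For a $\G_B$-invariant function $f$ on $X$ put
\[
T_if(p)=\sum_{\gamma\in R_i}f(\gamma p).
\]
Thus $f+T_if$ is the Poincar\'e series over $\G_B\backslash(\G\cap P_i)$, and is $\G_i$-invariant. If $w=s_{i_1}\cdots s_{i_\ell}$ is reduced, the usual parametrization of a Bruhat cell gives
\begin{equation}\label{Tw}
T_{i_1}\cdots T_{i_\ell}f(p)=\sum_{\gamma\in\G_B\backslash(\G\cap Bw^{-1}B)}f(\gamma p)
\end{equation}
whenever the sum converges absolutely. In particular the left side depends only on $w$.

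\subsection{Fourier coefficients and the minimal orbit}

Call $V=\exp\fv\subset N$ \emph{admissible} if $\fv$ is a subalgebra defined over $\Q$ which contains some $\fn_h$. Then $[V]=(\G\cap V)\backslash V$ is compact, and we give it measure one. Let $\chi$ be a functional on $\fv$ which vanishes on $[\fv,\fv]$ and on some $\fn_h$. If $e(\chi(\log v))=1$ on $\G\cap V$, we put
\[
F_{V,\chi}(p)=\int_{[V]}F(vp)\,e(-\chi(\log v))\,dv,
\]
and otherwise we put $F_{V,\chi}=0$.

The closure of the minimal orbit enters through the set
\[
\Omega=\bigcup_{\beta>0\ \mathrm{real}}N\cdot\R E_\beta^*\ \subset\ \fn^*.
\]
This is the restriction to $\fn$ of the coadjoint cone $G\cdot\R E_{\alpha_i}^*$. Indeed, by (\ref{extremal}) each $E_\beta^*$ is an extreme weight vector for each $\varphi_i$. So $P_i\cdot\R E_\beta^*$ lies in $B\cdot\R E_\beta^*\cup B\cdot\R E_{s_i\beta}^*$, and the $B$-orbits with $\beta<0$ restrict to zero.

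Let $X_\cC=\{p:H(p)\in\cC\}$. An \emph{automorphic function} is a $\G$-invariant function $F$ on $\G X_\cC$, the domain used in \cite{CGLLM}, such that $F$ is continuous on $X_\cC$ and each $F_{N_h,0}$ is real analytic on the finite dimensional manifold $(N_h\backslash N)\times\cC$. It is \emph{minimal} if $F_{V,\chi}=0$ on $X_\cC$ whenever $V$ is admissible and $\chi$ is not the restriction of an element of $\Omega$. It is \emph{trivial} if it depends only on $\bar H(p)$.

\subsection{Example: a pair of adjacent vertices}\label{sec:sl3}

Let $i\sim j$. Identify $\varphi_i$ and $\varphi_j$ with the upper and lower diagonal blocks of $SL(3)$. Then $N$ maps onto the unit upper triangular matrices, and $\G\cap N$ onto the integral ones. The entries above the diagonal are $x_i$, $x_j$, and a corner entry $u$. Put $u'=u-x_ix_j$. An element with bottom row $(c,d)$ acts as follows:
\begin{equation}\label{sl3action}
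\begin{aligned}
\text{in }\G_j:&\qquad x_i\mapsto dx_i-cu',&\quad y_i&\mapsto y_i|cz_j+d|,\\
\text{in }\G_i:&\qquad x_j\mapsto dx_j+cu,&\quad y_j&\mapsto y_j|cz_i+d|.
\end{aligned}
\end{equation}
The next lemma is the nonabelian part of the functional equation of the Epstein zeta function of a ternary form; compare \cite[Appendix~B]{PP}.

\begin{lem}\label{lem:sl3}
Let $\sigma+\sigma'=\half$. Let $\mu,\mu'\in\fa^*$ satisfy $\mu(\alpha_i^\vee)=\mu'(\alpha_j^\vee)=0$ and $\mu+\sigma'\alpha_i=\mu'+\sigma\alpha_j$. Then
\[
T_j\big(e^{\mu(H)}W_\sigma(z_i)\big)=T_i\big(e^{\mu'(H)}W_{\sigma'}(z_j)\big).
\]
\end{lem}

\begin{proof}
The hypotheses give $\mu(\alpha_j^\vee)=\half+\sigma$ and $\mu'(\alpha_i^\vee)=\half+\sigma'$. The integral formula for $K_\sigma$ gives
\[
W_\sigma(z)=\sqrt y\sum_{a\ge1,\,b\ne0}e(abx)\int_0^\infty e^{-\pi y(a^2t+b^2/t)}\,t^{-\sigma}\frac{dt}t.
\]
Apply (\ref{sl3action}), replace $t$ by $t/|cz_j+d|$, and put $(M,n)=b(c,d)$. The powers of $|cz_j+d|$ cancel, and the left side of the lemma becomes
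\[
e^{\mu(H)}\sqrt{y_i}\sum_{a\ge1,\,M\ne0,\,n}e(a(nx_i-Mu'))\int_0^\infty e^{-\pi y_i(a^2t+|Mz_j+n|^2/t)}\,t^{-\sigma}\frac{dt}t.
\]
In the same way the right side is
\[
e^{\mu'(H)}\sqrt{y_j}\sum_{a\ge1,\,M\ne0,\,n}e(a(nx_j+Mu))\int_0^\infty e^{-\pi y_j(a^2t+|Mz_i+n|^2/t)}\,t^{-\sigma'}\frac{dt}t.
\]
Poisson summation in $n$, followed by $t\mapsto y_iy_j/t$, turns the first expression into
\[
e^{\mu(H)}(y_iy_j)^{\sigma'}\!\!\sum_{a\ge1,\,M\ne0,\,n}\!\!e(-M(nx_j+au))\int_0^\infty e^{-\pi y_j(M^2t+|az_i+n|^2/t)}\,t^{-\sigma'}\frac{dt}t.
\]
The factors in front agree by hypothesis. The sums agree under the substitution $(a,M,n)\mapsto(|M|,-\epsilon a,-\epsilon n)$, where $\epsilon$ is the sign of $M$.
\end{proof}

\section{Construction of the theta function}\label{sec:construct}

Throughout this section the diagram is a star or a sun.

\subsection{The constant term and the abelian terms}

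Choose $\Lambda_i\in\fa^*$ with $\Lambda_i(\alpha_j^\vee)=\delta_{ij}$. Let $\operatorname{dist}k$ be the distance from the vertex $k$ to the core, and put
\[
\begin{aligned}
\kappa&=\Lambda_o,&\quad\nu_k&=\half\operatorname{dist}k&\quad&\text{for a star with center }o,\\
\kappa&=\half\textstyle\sum_{i\in\text{core}}\Lambda_i,&\nu_k&=\tfrac14+\half\operatorname{dist}k&&\text{for a sun}.
\end{aligned}
\]
For $k$ outside the core let $k^-$ be its neighbor on the side of the core. Define
\[
\kappa_k=\begin{cases}\kappa+2\nu_k\alpha_k&k\text{ in the core},\\ \kappa_{k^-}+2\nu_k\alpha_k&\text{otherwise},\end{cases}
\qquad\qquad\mu_k=\kappa_k-(\half+\nu_k)\alpha_k.
\]
By induction on the distance,
\begin{equation}\label{kappa}
\kappa_k(\alpha_j^\vee)=\begin{cases}1+2\nu_k&j=k,\\-2\nu_k&j^-=k,\\0&\text{otherwise}.\end{cases}
\end{equation}
So $\mu_k(\alpha_j^\vee)=0$ unless $j\sim k$. For $i\sim j$ put $\sigma_{ij}=-\nu_i$ if $j^-=i$, and $\sigma_{ij}=\nu_i$ otherwise. Then
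\begin{equation}\label{edge}
\sigma_{ij}+\sigma_{ji}=\half,\qquad\mu_i+\sigma_{ji}\alpha_i=\mu_j+\sigma_{ij}\alpha_j.
\end{equation}
Both sides of the second identity equal $\kappa_i$ if $j^-=i$, and equal $\kappa$ if $i$ and $j$ are in the core. Now define
\begin{equation}\label{fzero}
f_{\alpha_k}=e^{\mu_k(H)}W_{\nu_k}(z_k),\qquad f_0=f_{\rm core}+\sum_{k:\ \nu_k>0}\xi(1+2\nu_k)\,e^{\kappa_k(H)},
\end{equation}
where $f_{\rm core}$ is $e^{\kappa(H)}(\log y_o+C_0)$ for a star and $\xi(\half)e^{\kappa(H)}$ for a sun. These functions are defined on all of $X$ and are $\G_B$-invariant.

\begin{lem}\label{lem:rankone}
The function $f_0+f_{\alpha_k}$ is $\G_k$-invariant.
\end{lem}

\begin{proof}
By (\ref{Haction}), a function of $H$ which is constant in the direction $\alpha_k^\vee$ is $\G_k$-invariant; $e^{\mu_k(H)}$ is an example. Suppose $\nu_k\ne0,\half$. By (\ref{kappa}), the only terms of $f_0$ which vary in this direction have exponents $\kappa_k$ and $\kappa_k-2\nu_k\alpha_k$. Their coefficients are $\xi(1+2\nu_k)$ and $\xi(2\nu_k)$, so together with $f_{\alpha_k}$ they form $e^{\mu_k(H)}$ times (\ref{eis}).

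If $\nu_k=0$ then $k=o$, and we use the first function in (\ref{eislog}). If $\nu_k=\half$ then $k\sim o$ and $\mu_k=\kappa$. We use the second function in (\ref{eislog}), noting that $\log y_o+\half\log y_k$ is constant in the direction $\alpha_k^\vee$.
\end{proof}

\subsection{The nonabelian terms}

Let $\beta$ be a positive real root of height $h$. A \emph{descent} of $\beta$ is a sequence $\beta=\beta_0,\beta_1,\dots,\beta_\ell=\alpha_k$ in which, for $1\le r\le\ell$, the root $\beta_{r-1}$ is not simple and
\[
\beta_r=s_{i_r}\beta_{r-1},\qquad m_r=(\beta_{r-1},\alpha_{i_r})>0.
\]
Descents exist because real roots have positive norm, and $\ell<h$. Put
\[
w=s_{i_1}\cdots s_{i_\ell},\qquad\delta_r=s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r},
\]
so that $\beta=w\alpha_k$ and $(\beta,\delta_r)=m_r$.

\begin{lem}\label{lem:roots}
The $\delta_r$ and the $\beta-\delta_r$ are positive roots. Consequently the word for $w$ is reduced, and the subalgebra $\fm=\fn\cap w\fn$ contains $\fn_h$. Moreover, for $c\ne0$, every functional on $\fn$ which agrees with $cE_\beta^*$ on $\fm$ lies in $N\cdot cE_\beta^*$.
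\end{lem}

\begin{proof}
The first claim holds for $r=1$ by $\mathfrak{sl}_2$ theory. For $r>1$ we may assume by induction on $\ell$ that $\delta'=s_{i_1}\delta_r$ and $\beta_1-\delta'$ are positive roots. It suffices to see that neither is $\alpha_{i_1}$, which pairs negatively with $\beta_1$. Now $(\beta_1,\delta')=m_r>0$. If $\beta_1-\delta'$ is real, its norm $4-2m_r$ is $2$, and so its pairing with $\beta_1$ is $1$. This proves the first claim.

The $\delta_r$ are the positive roots made negative by $w^{-1}$, and they have height less than $h$. Thus $\fm\supset\fn_h$, and $\fm^\perp$ is spanned by the $E_{\delta_r}^*$. Since $E_\beta^*$ vanishes on $[\fm,\fm]$, the group $\exp\fm$ preserves the affine space $cE_\beta^*+\fm^\perp$. We have $\fg_{\beta-\delta_r}\subset\fm$, because $w^{-1}(\beta-\delta_r)=\alpha_k-w^{-1}\delta_r$ is positive. Also $[E_{\delta_r},\fg_{\beta-\delta_r}]=\fg_\beta$, because $(\beta,\delta_r)>0$. So the orbit of $cE_\beta^*$ is open in this affine space. Orbits of unipotent groups are closed, so it is the whole space.
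\end{proof}

We define
\begin{equation}\label{fbeta}
f_\beta=T_{i_1}\cdots T_{i_\ell}f_{\alpha_k}.
\end{equation}
Lemma~\ref{lem:braid} will show that the choice of descent is immaterial.

Consider the term $f_{\alpha_k}(\gamma p)$ in (\ref{Tw}), and write $\gamma=bw^{-1}b'$ with $b,b'\in B(\Q)$. Each of its Fourier modes in $x_k(\gamma p)$ is an eigenfunction for left translation by $N\cap\gamma^{-1}N\gamma=b'^{-1}\exp(\fm)\,b'$. The eigencharacter is given by a functional
\begin{equation}\label{eta}
\eta=b'^{-1}\cdot cE_\beta^*,\qquad c\ne0.
\end{equation}
This character is trivial on $N_{h+1}$ and on $\G\cap N_h$, and nontrivial on $N_h$. Hence $f_\beta$ is $N_{h+1}$-invariant and has average zero over $[N_h]$, once we know the following.

\begin{lem}\label{lem:conv}
The series (\ref{fbeta}) converges absolutely on $X$, uniformly for $H(p)$ in compact subsets of $\fa$, to a real analytic function on $N_{h+1}\backslash X$. If $\mathcal K\subset\cC$ is compact, then for all but finitely many $\beta$ we have $|f_\beta(p)|\le e^{-\hgt\beta}$ whenever $H(p)\in\mathcal K$.
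\end{lem}

\begin{proof}
The sum of the absolute values of the Fourier modes of $f_{\alpha_k}$ is at most a constant times
\[
\mathcal M=e^{\mu_k(H)}(1+y_k^{-C})e^{-\pi y_k}
\]
for a suitable $C$. Let $H=H(p)$ range over a compact set. Given $\gamma_r\in R_{i_r}$, put $p_0=p$ and $p_r=\gamma_rp_{r-1}$. Let $Q_r$ be the value of $|cz_{i_r}+d|/y_{i_r}$ at $p_{r-1}$, where $(c,d)$ is the bottom row of $\gamma_r$. Then $Q_r\ge1$. Put $Q=\prod Q_r$. By (\ref{Haction}),
\[
H_r:=s_{i_1}\cdots s_{i_r}H(p_r)=H+\sum_{n\le r}(\log Q_n)\,\delta_n^\vee.
\]
It follows that
\[
y_{i_r}(p_{r-1})=e^{\delta_r(H_{r-1})},\quad y_k(p_\ell)=e^{\beta(H_\ell)}\ge Qe^{\beta(H)},\quad\mu_k(H(p_\ell))=(w\mu_k)(H_\ell).
\]
By lemma~\ref{lem:roots} the $\delta_r$ have size $O(h)$ in a fixed norm. So $H_r=O(h\log2Q)$, and $w\mu_k=\mu_k-\sum\mu_k(\alpha_{i_r}^\vee)\delta_r=O(h^2)$. Therefore
\[
y_{i_r}(p_{r-1})\le(2Q)^{O(h^2)},\qquad\mathcal M(p_\ell)\le(2Q)^{O(h^3)}\exp(-\pi Qe^{\beta(H)}).
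\]
For given $z$, at most $L(2Ly+1)$ pairs $(c,d)$ with $c>0$ satisfy $|cz+d|\le Ly$. So at most $(2L)^{O(h^3)}$ sequences $(\gamma_r)$ have $Q\le L$. Summing over dyadic ranges gives
\[
\sum\mathcal M(p_\ell)\ \le\ \sum_{n\ge0}2^{O(h^3)(n+1)}\exp(-\pi2^ne^{\beta(H)})\ <\ \infty.
\]
Together with (\ref{tits}) this proves everything except analyticity.

Let $q_0$ be the base point of $X$, and write $p=gq_0$ with $g\in N\exp\fa$. We have $\gamma_\ell\cdots\gamma_1g=g'\rho$, with $g'\in N\exp\fa$ and $\rho$ in the compact set $\varphi_{i_\ell}(SO(2))\cdots\varphi_{i_1}(SO(2))$. For $q\in X$,
\[
z_k(g'\rho q)=x_k(p_\ell)+y_k(p_\ell)z_k(\rho q),\qquad H(g'\rho q)=H(p_\ell)+H(\rho q).
\]
The functions $x_k(\rho q)$ and $H(\rho q)$ depend on $q$ only through a fixed quotient $N_n\backslash X$. They are analytic in $q$ and in the $\ell$ rotation angles, and they vanish at $q=q_0$. By compactness they extend holomorphically in $q$, and remain small, on a complex neighborhood of $q_0$ which does not depend on $\rho$. On this neighborhood $f_{\alpha_k}(\gamma_\ell\cdots\gamma_1gq)$ is holomorphic and $O(\mathcal M(p_\ell))$. So the series converges uniformly there.
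\end{proof}

\begin{lem}\label{lem:braid}
(a) The function $f_\beta$ does not depend on the descent.

(b) If $(\beta,\alpha_j)=0$, then $f_\beta$ is $\G_j$-invariant.
\end{lem}

\begin{proof}
We use induction on the height. For $\beta=\alpha_k$ there is only (b) to prove. In that case $j$ is neither equal nor adjacent to $k$, so $\G_j$ fixes $z_k$ and $\mu_k(H)$. Assume from now on that $\beta$ is not simple.

(a) Let $i\ne j$ be such that $(\beta,\alpha_i)$ and $(\beta,\alpha_j)$ are positive. We must show that $T_if_{s_i\beta}=T_jf_{s_j\beta}$. If $i\not\sim j$, each of the two descents can be continued by the other reflection, and by (\ref{Tw}) both sides equal $T_iT_jf_{s_js_i\beta}$.

Suppose $i\sim j$. If $\beta=\alpha_i+\alpha_j$, the claim is lemma~\ref{lem:sl3}, which applies by (\ref{edge}). Otherwise $s_i\beta\ne\alpha_j$ and $s_js_i\beta\ne\alpha_i$, while
\[
(s_i\beta,\alpha_j)=(\beta,\alpha_i+\alpha_j)>0,\qquad(s_js_i\beta,\alpha_i)=(\beta,\alpha_j)>0.
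\]
So $\beta$ has a descent beginning with $i,j,i$, and likewise one beginning with $j,i,j$. Now apply (\ref{Tw}) to $s_is_js_i=s_js_is_j$.

(b) Choose $i$ with $(\beta,\alpha_i)>0$. If $i\not\sim j$, then $f_{s_i\beta}$ is $\G_j$-invariant by induction, and $T_i$ commutes with $\G_j$.

Suppose $i\sim j$. Then $(s_i\beta,\alpha_j)>0$, and $s_i\beta\ne\alpha_j$ because $(\alpha_i+\alpha_j,\alpha_j)\ne0$. So $f_\beta=T_iT_jf_{\beta'}$ with $\beta'=s_js_i\beta$. We have $(\beta',\alpha_i)=0$, so by induction $f_{\beta'}$ is invariant under $\G\cap P_i$. Since $s_js_i$ is the shorter element of its coset $\langle s_i\rangle s_js_i$, we may rewrite (\ref{Tw}) as
\[
f_\beta(p)=\sum_{\gamma\in(\G\cap P_i)\backslash(\G\cap P_is_js_iB)}f_{\beta'}(\gamma p).
\]
The set $P_is_js_iB$ is stable under right multiplication by $P_j$, because $s_js_is_j=s_is_js_i$. This proves (b).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:exist}]
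There are at most $(h+1)^{|I|}$ roots of height $h$. By lemma~\ref{lem:conv}, the series (\ref{theta}) converges absolutely and uniformly for $H(p)$ in compact subsets of $\cC$. The formula for $\Theta_{N_h,0}$ follows from the discussion after (\ref{eta}). It shows that these constant terms are analytic and that $\Theta$ is not trivial.

\emph{Invariance.} Some care is needed because $X_\cC$ need not be $\G$-stable. For a finite set $S$ of positive real roots put $\Theta^S=f_0+\sum_{\beta\in S}f_\beta$, a function on all of $X$. For admissible $V$, the average $\Theta_V=(\Theta^S)_{V,0}$ is independent of $S$ once $S$ is large.

If $(\beta,\alpha_i)<0$, then $f_\beta+f_{s_i\beta}=f_\beta+T_if_\beta$ is $\G_i$-invariant. By lemmas~\ref{lem:rankone} and~\ref{lem:braid}, $\Theta^S$ is therefore $\G_i$-invariant whenever $\alpha_i\in S$ and $S\setminus\{\alpha_i\}$ is stable under $s_i$. It is always $\G_B$-invariant. Hence, for $\gamma$ in $\G_i$ or $\G_B$,
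\begin{equation}\label{formal}
\Theta_V(\gamma p)=\Theta_{\gamma^{-1}V\gamma}(p)\qquad(p\in X)
\end{equation}
for all admissible $V$ contained in a sufficiently small $N_h$. Conjugation by such a $\gamma$ is an automorphism of the pro-unipotent $\Q$-group $U_i$ or $N$. So $\gamma^{-1}V\gamma$ is admissible, and shrinks to the identity as $V$ does. It follows that this property and (\ref{formal}) pass to products, and thus hold for every $\gamma\in\G$. On $X_\cC$ we have $\Theta_V\to\Theta$ as $V$ shrinks. So $\Theta(\gamma p)=\Theta(p)$ whenever $p$ and $\gamma p$ both lie in $X_\cC$, and $\Theta$ extends to an invariant function on $\G X_\cC$.

\emph{Minimality.} Suppose $\Theta_{V,\chi}\ne0$ with $\chi\ne0$. Then $(f_\beta)_{V,\chi}\ne0$ for some $\beta$. The group $\G\cap V$ permutes the cosets in (\ref{Tw}), and the stabilizer of $\G_B\gamma$ is $\G\cap V_\gamma$, where $V_\gamma=V\cap\gamma^{-1}N\gamma$. Unfolding expresses $(f_\beta)_{V,\chi}$ as a sum of integrals
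\[
\int_{(\G\cap V_\gamma)\backslash V}f_{\alpha_k}(\gamma vp)\,e(-\chi(\log v))\,dv.
\]
Integrating first over $[V_\gamma]$, we see that such an integral vanishes unless $\chi$ agrees on the Lie algebra of $V_\gamma$ with one of the functionals $\eta$ in (\ref{eta}). In that case some functional on $\fn$ agrees with $\chi$ on $\fv$ and with $\eta$ on $b'^{-1}\fm b'$. By lemma~\ref{lem:roots} it lies in $\Omega$.
\end{proof}

\section{Uniqueness and the classification of diagrams}\label{sec:class}

Now let the diagram be arbitrary, and let $F$ be a minimal automorphic function. All ideals of $\fn$ below are graded by the roots, defined over $\Q$, and contain some $\fn_h$.

\subsection{The coefficients attached to real roots}

Let $\fb\subset\fv$ be ideals with $[\fn,\fv]\subset\fb$. If an element of $N\cdot cE_\delta^*$ vanishes on $\fb$, then all of its $N$-translates have the same restriction to $\fv$. Thus:
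\begin{equation}\label{single}
\text{if }\eta\in N\cdot cE_\delta^*\text{ and }\eta|_\fb=0,\text{ then }\eta|_\fv=cE_\delta^*|_\fv.
\end{equation}
Call $\fb$ \emph{adapted} to a positive real root $\beta$ if it contains $[\fn,\fg_\beta]$ but not $\fg_\beta$. The next lemma is the counterpart of an argument in \cite[\S4]{MS}: once a nontrivial character is present, minimality leaves no room for a second one.

\begin{lem}\label{lem:adapted}
Let $\fb$ be adapted to $\beta$, let $V=\exp(\fb+\fg_\beta)$, and let $m\ne0$. Then $F_{\beta,m}=F_{V,mE_\beta^*}$ does not depend on $\fb$. Moreover
\begin{equation}\label{layers}
F_{N_{h+1},0}=F_{N_h,0}+\sum_{\substack{\beta\ \mathrm{real}\\ \hgt\beta=h}}\ \sum_{m\ne0}F_{\beta,m}.
\end{equation}
\end{lem}

\begin{proof}
A sum of adapted ideals is adapted, so it suffices to compare $\fb\subset\fb'$. Inserting the ideals $\fb+(\fb'\cap\fn_r)$, we may assume $[\fn,\fb']\subset\fb$. Expand $F_{V,mE_\beta^*}$ in a Fourier series on the abelian quotient $(\fb'+\fg_\beta)/\fb$. By minimality and (\ref{single}), only the character $mE_\beta^*$ contributes. Formula (\ref{layers}) follows from (\ref{single}) applied to $\fn_{h+1}\subset\fn_h$.
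\end{proof}

For a simple root, $F_{\alpha_i,m}=\omega_{i,m}(H)e(mx_i)$, where $m\in\Z$ and $\omega_{i,m}$ is analytic on $\cC$. Invariance under $\varphi_j(-1)$, for some $j\sim i$, gives $\omega_{i,-m}=\omega_{i,m}$. Put $\omega_i=\omega_{i,1}$.

If $V$ is admissible and normal in $P_j$, and $\gamma\in\G_j$, then
\begin{equation}\label{conj}
F_{V,\gamma^{-1}\cdot\chi}(p)=F_{V,\chi}(\gamma p)\qquad\text{when }p,\gamma p\in X_\cC.
\end{equation}
The set of such $p$ is open and nonempty: if $c\ne0$, then $H(\gamma p)=H(p)$ at the points with $z_j=-d/c+\mathrm{i}/|c|$.

Let $\theta_l$ denote differentiation along $\alpha_l^\vee$. For an analytic function $\omega$ on $\cC$ put
\[
\omega^{(j)}(x,H)=\omega\big(H-\log|x+\mathrm{i}y_j|\;\alpha_j^\vee\big).
\]
This is defined for $x$ near $0$, and
\begin{equation}\label{atzero}
\omega^{(j)}(0,H)=\omega(s_jH),\qquad\partial_x^2\omega^{(j)}(0,H)=-y_j^{-2}(\theta_j\omega)(s_jH).
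\end{equation}
For $l\ne i$, lemma~\ref{lem:adapted} identifies $F_{\alpha_i,m}$ with $F_{U_l,mE_{\alpha_i}^*}$. If also $l\not\sim i$, this character is fixed by $\G_l$. Then (\ref{conj}) shows that $\omega_i^{(l)}$ is independent of $x$, and so
\begin{equation}\label{far}
\theta_l\,\omega_i=0\qquad(l\ne i,\ l\not\sim i).
\end{equation}

Now let $i\sim j$, and use the coordinates of section~\ref{sec:sl3}. For $M\ge1$, let $F^M$ be the coefficient of $F$ along $U_i\cap U_j$ for the character $e(Mu)$. Expanding it along $U_j$ and along $U_i$ gives
\begin{equation}\label{two}
F^M=\sum_{n\in\Z}\Phi_{M,n}(x_j,H)\,e(nx_i+Mu')=\sum_{n\in\Z}\Psi_{M,n}(x_i,H)\,e(nx_j+Mu),
\end{equation}
where the coefficients are analytic on $\R\times\cC$. Put $g=\gcd(M,n)$. By (\ref{sl3action}) and (\ref{conj}) we have, on nonempty open sets,
\begin{equation}\label{gcd}
\begin{aligned}
\Phi_{M,n}&=\omega_{i,g}\big(H-\log(|Mz_j-n|/g)\,\alpha_j^\vee\big),\\
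\Psi_{M,n}&=\omega_{j,g}\big(H-\log(|Mz_i+n|/g)\,\alpha_i^\vee\big).
\end{aligned}
\end{equation}
For $M=1$ this says that $\omega_i^{(j)}$ and $\omega_j^{(i)}$ extend analytically to functions $\Phi$ and $\Psi$ on $\R\times\cC$, with $\Phi_{1,n}=\Phi(x_j-n,H)$ and $\Psi_{1,n}=\Psi(x_i+n,H)$. These are Fourier coefficients of a smooth function. So $\Phi$, $\Psi$, and all their derivatives decay rapidly in the first variable, locally uniformly in $H$. Dividing (\ref{two}) by $e(u')$ and integrating over $0\le x_i\le1$ gives
\begin{equation}\label{fourier}
\Phi(x,H)=\int_\R\Psi(t,H)\,e(tx)\,dt.
\end{equation}

More generally, call $(\omega,\omega')$ a \emph{Fourier pair} for the edge $ij$ if $\omega^{(j)}$ and $\omega'^{(i)}$ extend to analytic functions $\Phi$ and $\Psi$ which have this decay and satisfy (\ref{fourier}). Fourier pairs form a vector space. By (\ref{atzero}), one member of a pair vanishes exactly when the other does.

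\begin{lem}\label{lem:vanish}
If $\omega_i=0$ for one vertex $i$, then $F$ is trivial.
\end{lem}

\begin{proof}
By (\ref{fourier}) and connectedness, all the $\omega_i$ vanish. Let $M\ge2$, and suppose that $\omega_{i,g}=0$ for all $i$ and all $0<g<M$. By (\ref{gcd}) and analyticity, only multiples $n$ of $M$ occur in (\ref{two}). So $F^M$ is left invariant under $\exp(E_{\alpha_i}/M)$ and $\exp(E_{\alpha_j}/M)$. Their commutator multiplies $F^M$ by $e(\pm1/M)\ne1$. Hence $F^M=0$, and (\ref{gcd}) with $n=0$ gives $\omega_{i,M}=0$. Thus all $F_{\alpha_i,m}$ vanish.

It follows that $F_{U_j,0}=F_{N,0}$ for each $j$. By (\ref{conj}) and (\ref{atzero}) we get $\theta_jF_{N,0}=0$. So $F_{N,0}$ is trivial, and after subtracting it we may assume that it is zero.

We now show by induction on the height that all $F_{\beta,m}$ vanish. Let $\beta$ be nonsimple, and choose $j$ with $(\beta,\alpha_j)>0$. Define the \emph{level} of a root to be its height minus its coefficient of $\alpha_j$. Let $V_r=\exp\fv_r$ correspond to the roots of level at least $r$. For $r\ge1$ it is admissible and normal in $P_j$. Let $n\ge1$ be the level of $\beta$. The sum of $\fv_{n+1}$ and the root spaces of level $n$ and height greater than $\hgt\beta$ is adapted to $\beta$. Therefore $F_{\beta,m}$ is a sum of coefficients $F_{V_n,\chi}$ with $\chi$ a character of $\fv_n/\fv_{n+1}$. In the same way $F_{V_n,m'E^*_{s_j\beta}}$ is a Fourier coefficient of $F_{s_j\beta,m'}$, so it vanishes by induction.

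By minimality and (\ref{single}), each $\chi$ which contributes to $F_{\beta,m}$ is the restriction of an element of $N\cdot mE_\beta^*$. Since $U_j$ acts trivially on $\fv_n/\fv_{n+1}$, we have $\chi=\exp(tE_{\alpha_j})\cdot mE_\beta^*$, and $t$ is rational because $\chi$ is. So $\chi$ is a translate of a multiple of $E_{s_j\beta}^*$ by an element of $\varphi_j(SL(2,\Q))$. By (\ref{extremal}), the upper triangular matrices preserve the line through $E_{s_j\beta}^*$. As $SL(2,\Z)$ is transitive on $\mathbb P^1(\Q)$, we obtain $\chi=\gamma^{-1}\cdot m'E_{s_j\beta}^*$ with $\gamma\in\G_j$. By (\ref{conj}), $F_{V_n,\chi}$ vanishes on a nonempty open set, and hence everywhere.

Now (\ref{layers}) shows that all $F_{N_h,0}$ vanish. These converge to $F$ by continuity, so $F=0$.
\end{proof}

\subsection{Differential equations forced by minimality}

For $i\sim j$ put
\[
S_{ij}=\theta_j+\half(\theta_i-1).
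\]

\begin{lem}\label{lem:pde}
Let $(\omega,\omega')$ be a Fourier pair for the edge $ij$.
\begin{enumerate}
\item[(a)] $(S_{ij}\omega,\ (\half-S_{ji})\omega')$ is a Fourier pair.
\item[(b)] For $l\ne i,j$, put $D_l=\theta_l-a_{il}(\theta_i+\theta_j-1)$ and $D_l'=\theta_l-a_{jl}(\theta_i+\theta_j-1)$. Then $(D_l\omega,\ D_l'\omega')$ is a Fourier pair.
\item[(c)] $S_{ij}^2\,\omega=\big(\tfrac14(\theta_i-1)^2-4\pi^2y_i^2\big)\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mathcal E=x\partial_x$. The chain rule gives, for every vertex $l$,
\[
\theta_l\omega^{(j)}=(\theta_l\omega)^{(j)}-\frac{a_{jl}\,y_j^2}{x^2+y_j^2}(\theta_j\omega)^{(j)},\qquad\mathcal E\omega^{(j)}=-\frac{x^2}{x^2+y_j^2}(\theta_j\omega)^{(j)}.
\]
Hence
\[
(\theta_l\omega)^{(j)}=\big(\theta_l-a_{jl}(\theta_j+\mathcal E)\big)\omega^{(j)}.
\]
The same holds for $\omega'$, with $j$ replaced by $i$ and $\mathcal E$ by $\mathcal E'=t\partial_t$. Under (\ref{fourier}), $\mathcal E'$ corresponds to $-1-\mathcal E$.

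Thus $S_{ij}$ acts on $\Phi$ as $\half(\theta_i-\theta_j-3\mathcal E-1)$, and $S_{ji}$ acts on $\Psi$ as $\half(\theta_j-\theta_i-3\mathcal E'-1)$. The sum of these operators is $\half$, which proves (a). Both $D_l$ and $D_l'$ act as $\theta_l-a_{jl}(\theta_j+\mathcal E)-a_{il}(\theta_i+\mathcal E')$, which proves (b).

The chain rule also gives $t\,\theta_i\Psi+(t^2-y_i^2)\,\partial_t\Psi=0$ for small $t$, and hence for all $t$. The Fourier transform of this equation is
\[
\theta_i\partial_x\Phi=\partial_x^2(x\Phi)+4\pi^2y_i^2\,x\Phi.
\]
Differentiating at $x=0$ gives $(\theta_i-3)\,\partial_x^2\Phi(0,H)=4\pi^2y_i^2\,\Phi(0,H)$. Now insert (\ref{atzero}), and use $\theta_iy_j^{-2}=2y_j^{-2}$, $s_j\alpha_i^\vee=\alpha_i^\vee+\alpha_j^\vee$, and $y_iy_j=e^{\alpha_i(s_jH)}$. The result is
\[
\theta_j(\theta_i+\theta_j-1)\,\omega=-4\pi^2y_i^2\,\omega,
\]
which is (c).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:class}]
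Existence is theorem~\ref{thm:exist}. Conversely, let $F$ be minimal and nontrivial. By lemma~\ref{lem:vanish}, no $\omega_i$ is zero.

\emph{Step 1: finite dimensional modules.} Let $M_i$ be the space of functions generated from $\omega_i$ by the commuting operators $S_{ij}$, $j\sim i$. All its elements satisfy (\ref{far}). By lemma~\ref{lem:pde}(c), $S_{ij}^2=S_{il}^2$ on $M_i$ for any neighbors $j,l$ of $i$.

Fix an edge $ij$. On $M_i$ the operator $D_l$ equals $S_{ij}+S_{il}$ if $l\sim i$, and is zero otherwise. So $M_i$ is generated from $\omega_i$ by $S_{ij}$ and the $D_l$. By lemma~\ref{lem:pde}, Fourier pairs define a linear bijection $\tau:M_i\to M_j$ such that
\[
\tau S_{ij}=(\half-S_{ji})\tau,\qquad\tau D_l=D_l'\tau.
\]
In particular, if $l\ne j$ is adjacent to $i$ but not to $j$, then
\begin{equation}\label{straight}
S_{ij}+S_{il}=0\quad\text{on }M_i.
\end{equation}
Suppose instead that $ijl$ is a triangle. Let $A_i=S_{ij}+S_{il}$, and define $A_j$ and $A_l$ in the same way, so that $\tau A_i=A_j\tau$. Then
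\begin{equation}\label{square}
(2S_{ij}-A_i)A_i=S_{ij}^2-S_{il}^2=0\quad\text{on }M_i.
\end{equation}
Applying $\tau$ gives $(1-2S_{ji}-A_j)A_j=0$ on $M_j$. Adding the analog of (\ref{square}) for $M_j$, we find that $(1-2A_j)A_j=0$.

So for any two distinct neighbors $j,l$ of $i$, the operator $S_{ij}+S_{il}$ on $M_i$ is annihilated by the polynomial $A(2A-1)$. At a vertex of degree at least three, each $S_{ij}$ is a linear combination of three such sums. Hence $M_i$ is finite dimensional at that vertex. By means of the maps $\tau$, all the $M_i$ have the same finite positive dimension.

Let $t_{ij}$ be the trace of $S_{ij}$ on $M_i$ divided by this dimension. Then $t_{ij}+t_{ji}=\half$. In a triangle the normalized traces of $A_i$, $A_j$, $A_l$ are equal and add up to $\tfrac32$. These operators are diagonalizable with eigenvalues in $\{0,\half\}$, so each of them equals $\half$. Now (\ref{square}) gives
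\begin{equation}\label{quarter}
S_{ij}=\tfrac14\quad\text{on }M_i,\text{ if the edge }ij\text{ lies on a triangle}.
\end{equation}

\emph{Step 2: the shape of the diagram.} Call a vertex \emph{special} if it lies on a triangle or has degree at least three. If $i$ is special and lies on no triangle, then (\ref{straight}) gives $S_{ij}=0$ on $M_i$ for all $j\sim i$.

If $i$ lies on a triangle, then by (\ref{straight}) and (\ref{quarter}) the operator $S_{ij}$ is $\tfrac14$ when the edge $ij$ lies on a triangle, and is $-\tfrac14$ when it does not. By (\ref{straight}), the neighbors $j$ of the first kind are pairwise adjacent, and there is at most one neighbor of the second kind. In all cases $t_{ij}\le\tfrac14$ when $i$ is special.

Leave a special vertex $i$ along an edge $ij$ which lies on no triangle. Then $t_{ij}\le0$, so $t_{ji}\ge\half$ and $j$ is not special. Either $j$ is an end vertex, or it has exactly one further neighbor $k$. In the latter case $t_{jk}=-t_{ji}\le0$, and the argument repeats. So the edge $ij$ begins a leg.

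If some special vertex lies on no triangle, the diagram is therefore a star. Otherwise choose $i$ on a triangle. Together with its neighbors of the first kind it spans a complete graph. Let $j\ne i$ be a vertex of this graph. The neighbors of $j$ of the first kind include $i$ and are pairwise adjacent, so they all belong to the same complete graph. Every remaining edge at a vertex of that graph begins a leg, and there is at most one such edge at each vertex. So the diagram is a sun.

\emph{Step 3: uniqueness.} Let $o$ be a vertex of the core. In the notation of section~\ref{sec:construct}, step 2 shows that $S_{oj}\omega_o=\sigma_{oj}\omega_o$ for all $j\sim o$. By (\ref{edge}) we have $\mu_o(\alpha_j^\vee)=\half+\sigma_{oj}$. So $\phi=e^{-\mu_o(H)}\omega_o$ is annihilated by $\theta_j+\half\theta_o$ for $j\sim o$, and by the operators in (\ref{far}). These directions span the kernel of $\alpha_o$ in $\fa'$. Since $\cC$ is convex, $\phi$ depends only on $y=y_o$ and $\bar H$. Lemma~\ref{lem:pde}(c) becomes
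\[
(y\partial_y-\half)^2\phi=(4\pi^2y^2+\nu_o^2)\,\phi.
\]
Hence
\[
\phi=2\sqrt y\,\big(c_1(\bar H)K_{\nu_o}(2\pi y)+c_2(\bar H)I_{\nu_o}(2\pi y)\big),
\]
where $c_1$ and $c_2$ are analytic, being Wronskians.

Take $j\sim o$. By analytic continuation in $x$, the function $\Phi=\omega_o^{(j)}$ is, for all real $x$, the product of $e^{\mu_o(H)}|x+\mathrm{i}y_j|^{-1/2-\sigma_{oj}}$ and this expression at $y=y_o|x+\mathrm{i}y_j|$. As $\Phi$ decays in $x$ and $I_{\nu_o}$ grows exponentially, $c_2=0$. By (\ref{Wnu}) and (\ref{fzero}), the coefficient $\omega_o$ of the minimal automorphic function $F-c_1\Theta$ is then zero. So $F-c_1\Theta$ is trivial by lemma~\ref{lem:vanish}.
\end{proof}

\section{The groups $E_n$ and the affine groups}\label{sec:examples}

\subsection{Type $E_n$}

In the Bourbaki numbering the center is the vertex $4$, and the legs are $\{2\}$, $\{3,1\}$, and $\{5,\dots,n\}$. Put $v_i=e^{\Lambda_i(H)}$ and $v_{n+1}=1$. For $n=9$ put instead $v_{10}=e^{-\delta(H)}$, where $\delta$ is the null root, and choose the $\Lambda_i$ so that $\alpha_i=\sum_ja_{ij}\Lambda_j$ for $i\le8$. The abelian terms are given by the following table.

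\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Vertex $k$ & $1$ & $2$ & $3$ & $4$ & $5\le k\le n$\\
\hline
$\nu_k$ & $1$ & $1/2$ & $1/2$ & $0$ & $(k-4)/2$\\
\hline
$e^{\kappa_k(H)}$ & $v_1^3$ & $v_2^2$ & $v_3^2v_1^{-1}$ & $v_4$ & $v_k^{k-3}v_{k+1}^{4-k}$\\
\hline
\end{tabular}
\end{center}

The constant term of $\Theta$ is
\[
\xi(3)v_1^3+\xi(2)\Big(v_2^2+\frac{v_3^2}{v_1}\Big)+v_4\Big(\log\frac{v_4^2}{v_2v_3v_5}+C_0\Big)+\sum_{k=5}^n\xi(k-3)\,v_k^{k-3}v_{k+1}^{4-k}.
\]
It is a finite sum containing the exponent $3\Lambda_1$ of the $R^4$ coupling, and every abelian coefficient is a monomial times a single $SL(2)$ Whittaker function. This is the behavior found formally in \cite{FK,FKP} for $n=9,10,11$.

\subsection{Affine types and suns}

For the affine diagrams the results are as follows. The last row is the value of $\kappa$ on the canonical central element.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
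\hline
Type & $A_2^{(1)}$ & $D_4^{(1)}$ & $D_n^{(1)},\ n\ge5$ & $E_6^{(1)}$ & $E_7^{(1)}$ & $E_8^{(1)}$\\
\hline
Shape & sun & star & neither & star & star & star\\
\hline
Value of $\kappa$ & $3/2$ & $2$ & no $\Theta$ & $3$ & $4$ & $6$\\
\hline
\end{tabular}
\end{center}

The five groups which occur are the loop groups of the members $A_2$, $D_4$, $E_6$, $E_7$, $E_8$ of Deligne's series. The values of $\kappa$ are $h^\vee/6+1$, where $h^\vee$ is the dual Coxeter number of the finite type. These are the negatives of the levels studied by Arakawa and Moreau in connection with the Joseph ideal \cite{AM}. For $A_2^{(1)}$ we have proved existence only, since theorem~\ref{thm:class} excludes cycles.

Suns have no analog in finite type. The smallest ones covered by theorem~\ref{thm:class} are the triangle with one extra vertex and the complete graph on four vertices, both of which are hyperbolic. Their theta functions are built from the Bessel functions $K_{1/4}$ and, in the first case, $K_{3/4}$.

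\end{document}
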